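\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lpos}{lpos}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of a colorful Helly-type result for cones]{Balanced rainbow sets and a short proof of a colorful Helly-type result for cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Ivanov. Consider $2d-k+1$ finite systems (colors) of inequalities $\iprod{a}{x}\leq 0$ in $\R^d$. If every collection of at most $\max\{d+1,2(d-k+1)\}$ inequalities of distinct colors has $k$ linearly independent common solutions, then so does one of the colors.

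Both numbers are best possible.

The proof needs neither Reay's decomposition of positive bases nor the monochromatic case of the theorem. It consists of one extremal choice and one application of the colorful Carath\'eodory theorem.
\end{abstract}

\maketitle

\section{Introduction}

By Helly's theorem \cite{Helly}, finitely many convex sets in $\R^d$ have a point in common as soon as every $d+1$ or fewer of them do. We refer to \cite{BK} for a survey of its many relatives. One of the best known is due to Lov\'asz (see \cite{Bar82}):

\begin{prp}[Colorful Helly theorem]\label{prp:helly}
If each of $d+1$ finite families of convex sets in $\R^d$ has empty intersection, then one can pick a set from each family so that the picked sets have empty intersection.
\end{prp}

For homogeneous linear inequalities a common solution always exists, and the natural question is how large the cone of solutions is. By the \emph{system of} a set $A\subset\R^d$ we mean the system $\iprod{a}{x}\leq 0$, $a\in A$. Write $[d]=\{1,\dots,d\}$ and
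\[
m(k,d)=\max\{d+1,\,2(d-k+1)\}.
\]
Extending a theorem of Katchalski \cite{Kat} on rays, B\'ar\'any \cite[Corollary~4.1]{Bar24} proved:

\begin{prp}\label{prp:mono}
Let $k\in[d]$, and let $A\subset\R^d\setminus\{0\}$ be finite. If the system of every subset of $A$ of size at most $m(k,d)$ has $k$ linearly independent solutions, then so does the system of $A$.
\end{prp}

Given several sets, called colors, a \emph{rainbow sub-selection} is a set formed by taking at most one element of each color. The purpose of this note is to give a simple proof of the colorful form of Proposition~\ref{prp:mono}, which is due to Ivanov \cite[Theorem~1.3]{Iv24}.

\begin{thm}\label{thm:main}
Let $k\in[d]$, and let $A_1,\dots,A_{2d-k+1}\subset\R^d\setminus\{0\}$ be finite. Suppose that the system of every rainbow sub-selection of size at most $m(k,d)$ has at least $k$ linearly independent solutions. Then, for some $i$, the system of $A_i$ has at least $k$ linearly independent solutions.
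\end{thm}

Neither $m(k,d)$ nor $2d-k+1$ can be lowered \cite{Bar24,Iv24}.

We know of two earlier proofs. The original one \cite{Iv24} constructs a colorful version of Reay's decomposition of a positive basis into parts of non-increasing size \cite[Theorem~2.6]{Reay}. It then runs B\'ar\'any's induction over the parts and finishes by polarity. The second one \cite[Section~8]{Iv26} also covers families of arbitrary convex sets, which we do not treat here. It lifts the problem to dimension $2d-k$ by means of generic linear maps and applies Proposition~\ref{prp:helly} there. However, it takes as an input the monochromatic theorem of \cite{Bar24}, whose proof there again consists of Reay's decomposition, the induction, and polarity.

The proof below has none of these steps, and it obtains the two numbers in Theorem~\ref{thm:main} together. In particular, it reproves Proposition~\ref{prp:mono} (take all colors equal). Apart from Carath\'eodory's theorem and separation, its only tool is the following classical result of B\'ar\'any \cite{Bar82}.

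\begin{prp}[Colorful Carath\'eodory theorem]\label{prp:cc}
If the origin lies in the convex hull of each of $t+1$ subsets of a $t$-dimensional real vector space, then it lies in the convex hull of a rainbow sub-selection from these subsets.
\end{prp}

Call a finite set $R\subset\R^d$ \emph{balanced} if $\sum_{a\in R}\lambda_a a=0$ for some coefficients $\lambda_a$ that are all positive. The empty set is balanced. The \emph{rank} $\rk R$ is the dimension of the linear hull of $R$. Put
\[
h(n,d)=\max\{d+1,\,2n+2\},\qquad\text{so that}\qquad m(k,d)=h(d-k,d).
\]
Everything will follow from the next statement.

\begin{thm}\label{thm:key}
Let $0\leq n\leq d-1$ and $A_1,\dots,A_{d+n+1}\subset\R^d$. Suppose that every balanced rainbow sub-selection of size at most $h(n,d)$ has rank at most $n$. Then there are an index $i$ and a linear subspace $L$ with $\dim L\leq n$ such that
\[
L\cap\conv(A_i\setminus L)=\emptyset .
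\]
\end{thm}

The subspace $L$ is explicit. It is spanned by a balanced rainbow sub-selection $R$ of size at most $h(n,d)$ that maximizes $2\rk R-\card{R}$.

Theorem~\ref{thm:key} also gives the dual result \cite[Theorem~1.7]{Iv24}. Here $\pos A$ is the set of non-negative linear combinations of elements of $A$, and $\lpos A=\pos A\cap(-\pos A)$ is its \emph{lineality space}.

\begin{thm}\label{thm:lin}
Let $0\leq n\leq d-1$ and $A_1,\dots,A_{d+n+1}\subset\R^d$. If $\dim\lpos R\leq n$ for every rainbow sub-selection $R$ of size at most $h(n,d)$, then $\dim\lpos A_i\leq n$ for some $i$.
\end{thm}

The monochromatic case is \cite[Theorem~2.1]{Bar24}. In the language of interiors of convex hulls it goes back to Bonnice and Klee \cite{BonK}; see also \cite{Reay2}.

Two ideas in our proof are borrowed. Taking a minimal positive dependence modulo a subspace, and completing it by vectors from that subspace, is Reay's device \cite[Lemma~2.5]{Reay}. Finding such a dependence among the unused colors by Proposition~\ref{prp:cc} is Ivanov's \cite[Section~4]{Iv24}. What appears to be new is the extremal choice of $R$, which replaces both the decomposition and the induction over its parts.

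Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:deduction} we deduce Theorems~\ref{thm:main} and~\ref{thm:lin} from Theorem~\ref{thm:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:optimality} recalls why the two numbers in Theorem~\ref{thm:main} are sharp.

\section{Notation, general properties of balanced sets}\label{sec:notation}

\subsection{Notation}
We write $\Lin S$ for the linear hull of $S$ and $L^\perp$ for the orthogonal complement of a subspace $L$. By convention, $\Lin\emptyset=\pos\emptyset=\{0\}$ and $\conv\emptyset=\emptyset$. Each element of a rainbow sub-selection $R$ is labeled by one color from which it was taken, so $R$ uses exactly $\card{R}$ colors.

\subsection{Carath\'eodory's theorem}
We use both of its standard forms; see \cite[\S17]{Rock}.

\begin{prp}\label{prp:car}
Let $S\subset\R^d$.
\begin{enumerate}
\item Every point of $\conv S$ is a convex combination, with positive coefficients, of an affinely independent subset of $S$.
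\item Every point of $\pos S$ is a linear combination, with positive coefficients, of a linearly independent (possibly empty) subset of $S$.
\end{enumerate}
\end{prp}

\subsection{Balanced sets}
The union of two balanced sets is balanced: add the two dependences. Also,
\begin{equation}\label{eq:pos}
\pos R=\Lin R\qquad\text{for every balanced set }R,
\end{equation}
because adding a large multiple of $\sum\lambda_a a=0$ to a linear combination of $R$ makes all its coefficients positive.

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:lin}}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=d-k$. By \eqref{eq:pos}, every solution of the system of a balanced set $R$ is orthogonal to $\Lin R$. So if there are $k$ linearly independent solutions, then $\rk R\leq n$. Hence Theorem~\ref{thm:key} applies and gives $i$ and $L$, with $\dim L^\perp\geq k$.

The polytope $\conv(A_i\setminus L)$ is disjoint from $L$. By strict separation, the set
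\[
U=\{x\in L^\perp:\ \iprod{a}{x}<0\ \text{ for all }a\in A_i\setminus L\}
\]
is non-empty (it is $L^\perp$ if $A_i\subset L$). Since $U$ is open in $L^\perp$, it contains $k$ linearly independent vectors. They are orthogonal to $A_i\cap L$, so they solve the whole system of $A_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
By \eqref{eq:pos}, $\rk R=\dim\lpos R$ for balanced $R$, so Theorem~\ref{thm:key} gives $i$ and $L$. Let $x\in\lpos A_i$. Write $x$ and $-x$ as positive combinations of vectors of $A_i$, and add the two expressions. If some of the vectors involved were outside $L$, then their part of the sum would lie in $L$, and after normalization it would be a point of $L\cap\conv(A_i\setminus L)$. So all of them lie in $L$. Thus $\lpos A_i\subset L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

\subsection{Choice of the rainbow set}
Call a set \emph{admissible} if it is a balanced rainbow sub-selection of size at most $h(n,d)$. For a finite set $S$, put
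\[
\sigma(S)=2\rk S-\card{S}.
\]
Choose an admissible $R$ with the greatest $\sigma(R)$ and, subject to this, with the greatest size. Put $L=\Lin R$. By hypothesis, $\dim L\leq n$.

The empty set is admissible, so $\sigma(R)\geq0$. Hence $\card{R}\leq 2\dim L\leq n+\dim L$, and at least $d-\dim L+1=\dim L^\perp+1$ colors are not used by $R$. We claim that one of them satisfies $L\cap\conv(A_i\setminus L)=\emptyset$. Suppose that none does.

\subsection{The unused colors}
Let $P$ be the orthogonal projection onto $L^\perp$. Then $0\in\conv P(A_i\setminus L)$ for every unused color $A_i$. Proposition~\ref{prp:cc}, applied in $L^\perp$, gives a rainbow sub-selection $Q$ from the unused colors with $Q\cap L=\emptyset$ and $0\in\conv P(Q)$. We have $\card{Q}\geq2$, since $0\notin P(Q)$.

By Proposition~\ref{prp:car}(1), after passing to a subset of $Q$ we may assume that the points $Pq$, $q\in Q$, are affinely independent, and that $v=\sum_{q\in Q}\beta_q q$ lies in $L$ for some positive $\beta_q$. For any $S\subset R$, the map $P$ annihilates $S$, while $\rk P(Q)\geq\card{Q}-1$. Therefore
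\begin{equation}\label{eq:rank}
\rk(S\cup Q)\geq\rk S+\card{Q}-1,\qquad\text{that is,}\qquad
\sigma(S\cup Q)\geq\sigma(S)+\card{Q}-2 .
\end{equation}

By \eqref{eq:pos} and Proposition~\ref{prp:car}(2), $-v$ is a combination with positive coefficients of a linearly independent set $B\subset R$. So $B\cup Q$ is balanced, and hence so is $R\cup Q=R\cup(B\cup Q)$. Both are rainbow sub-selections.

\subsection{Two comparisons}
First take $S=B$ in \eqref{eq:rank}. Since $\rk B=\card{B}$, we get $\card{B\cup Q}\leq\rk(B\cup Q)+1\leq d+1$. Thus $B\cup Q$ is admissible, and the choice of $R$ gives
\[
\sigma(R)\geq\sigma(B\cup Q)\geq\card{B}+\card{Q}-2\geq\card{Q}-2 .
\]
It follows that
\[
\card{R\cup Q}=2\dim L-\sigma(R)+\card{Q}\leq 2n+2,
\]
so $R\cup Q$ is admissible too. But it is larger than $R$, and \eqref{eq:rank} with $S=R$ gives $\sigma(R\cup Q)\geq\sigma(R)$. This contradicts the choice of $R$ and proves Theorem~\ref{thm:key}. \qed

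\section{Optimality of Helly numbers}\label{sec:optimality}

For completeness, we include B\'ar\'any's examples \cite{Bar24} and an explicit form of Ivanov's \cite[Section~5]{Iv24}. Let $e_1,\dots,e_d$ be the standard basis, let $n=d-k$, and put
\[
X=\{\pm e_1,\dots,\pm e_{n+1}\},\qquad Y=\{e_1,\dots,e_d,\,-e_1-\dots-e_d\}.
\]

\emph{The size $m(k,d)$.} The solutions of the system of $X$ form a subspace of dimension $k-1$. If a subset of $X$ omits $u\in X$, then its system has the $k$ independent solutions $u,e_{n+2},\dots,e_d$. The system of $Y$ has only the zero solution. Every proper subset of $Y$ is linearly independent, so its system has $d$ independent solutions. Since $m(k,d)=\max\{\card{X},\card{Y}\}$, taking all colors equal to the larger of $X$ and $Y$ shows that $m(k,d)$ cannot be lowered.

\emph{The number of colors.} Take $2n+1$ copies of $X$ together with the $k-1$ sets
\[
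T_j=\{\pm e_j,\ \pm(e_j+e_1),\ \dots,\ \pm(e_j+e_n)\},\qquad n+2\leq j\leq d .
\]
These are $2d-k$ colors. Each is centrally symmetric and has rank $n+1$, so its system has only $k-1$ independent solutions.

Now let $R$ be a rainbow sub-selection of any size. It omits some $u\in X$. An inequality taken from $T_j$ involves only $x_1,\dots,x_j$, and for any values of $x_1,\dots,x_{j-1}$ it is satisfied by some non-zero $x_j$. Start either with the first $n+1$ coordinates of $u$, or with $x_1=\dots=x_{j-1}=0$ for some $j\in\{n+2,\dots,d\}$, and choose the remaining coordinates one by one in this way. We obtain $k$ solutions of the system of $R$ whose first non-zero coordinates are in distinct positions. They are linearly independent, so $2d-k$ colors do not suffice.

\end{document}
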